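# Rotating the boundary of a symplectic filling, without Floer homology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Konno, Lin, Mukherjee and Muñoz-Echániz state that the boundary Dehn twist has infinite order on every symplectic filling with $b^+>0$ of an invariant contact structure on a negative Seifert rational homology sphere. They prove a Floer-theoretic obstruction and combine it with a quoted extension lemma. We prove a stronger obstruction, in full generality, by a short argument on a closed 4-manifold. Granting the same lemma, this gives their whole theorem. However, we also show that the lemma is false as stated. Without it, we obtain infinite order when the geometric genus is one, and a weaker conclusion in general.

## 1. Results

Let $Y$ be a negatively oriented Seifert rational homology sphere, with its effective $S^1$-action and base orbifold $\Sigma$. Let $\xi$ be an invariant contact structure and $(M,\omega)$ a compact connected symplectic filling of $(Y,\xi)$, weak or strong. Let $\tau\in\pi_0\mathrm{Diff}_\partial(M)$ be the boundary Dehn twist. The main theorem of [KLMM2] (Theorem 1.6 there) is:

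> **(Main)** If $b^+(M)>0$, then $\tau$ has infinite order.

### Previous work

Nontriviality of $\tau$ for certain Milnor fibres was proved in [KMT] and [Mi]. Infinite order was proved in [KLMM1] when the canonical spin$^c$ structure of $Y$ is self-conjugate, equals that of $\xi$, and has reduced Floer homology $\mathbb Z$.

The only general argument we know is that of [KLMM2]; see also the survey [K]. It quotes the following statement from Kang, Park and Taniguchi ([KPT, §3]; [KLMM2, Proposition 6.1]).

> **(Ext)** Let $M$ be a compact smooth 4-manifold bounded by $Y$. If $\tau^m=1$ and the prime $p$ does not divide $m$, then the $\mathbb Z/p$-action on $Y$ *extends coherently*. This means that $Y\times_{\mathbb Z/p}E(\mathbb Z/p)$ is the boundary of a smooth $M$-bundle over $B(\mathbb Z/p)$ with trivial monodromy on $H^*(M;\mathbb Z)$.

Sections 3–6 of [KLMM2] show that a symplectic filling with $b^+>0$ has no coherent extension for large $p$. They use:

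- equivariant Floer spectra and localization;
- graded roots and an $L$-space theorem;
- relative families Bauer–Furuta invariants;
- an equivariant contact invariant and a gluing theorem.

### What is new

Let $N\to\Sigma$ be the orbifold line bundle of positive degree associated with $Y$. Put
$$h_n=\dim H^0(\Sigma,K_\Sigma\otimes N^{-n}),\qquad p_g=\sum_{n\ge1}h_n,\qquad c=\prod_{n\geq1}n^{h_n}.$$
These numbers depend only on the Seifert invariants, and $h_n=0$ for $n>\deg K_\Sigma/\deg N$. By Pinkham's formula [P], $p_g$ is the geometric genus of the weighted homogeneous singularity with link $Y$.

Let $\mathcal D$ be the group of diffeomorphisms of $M$ that act on a fixed collar by an element of $S^1$. There is a fibration
$$\mathrm{Diff}_\partial(M)\to\mathcal D\to S^1,\tag{1}$$
whose connecting map sends a generator of $\pi_1S^1$ to $\tau$.

A *rotating family* is a smooth $M$-bundle $E\to B$ with structure group $\mathcal D$. Equivalently, its boundary is identified with $P\times_{S^1}Y$ for a principal circle bundle $P\to B$. Write $t=c_1(P)$.

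**Theorem A.** *Let $b^+(M)>0$, and let $E\to B$ be a rotating family over a closed connected oriented manifold. Suppose the monodromy acts trivially on $H^*(M;\mathbb R)$ and fixes the isomorphism class of the canonical spin$^c$ structure. Then*
$$c\,t^{p_g}=0\quad\text{in }H^{2p_g}(B;\mathbb Z).$$

**Corollary B.** *If $b^+(M)>0$ and $p$ is an odd prime not dividing $c$, the $\mathbb Z/p$-action on $Y$ does not extend coherently. Hence (Ext) implies (Main) for all $(Y,\xi,M)$.*

The proof uses none of the tools listed above. We cap off $M$ with a complex surface and perturb the Seiberg–Witten equations in two opposite directions. When the neck is long, solutions look on the cap like holomorphic functions in one direction and holomorphic 2-forms in the other. The circle acts on their leading terms with different weights. Since $b^+(M)>0$, the two moduli spaces are cobordant, and comparing weights gives Theorem A.

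### Where this falls short

Corollary B recovers (Main) from the same quoted input as [KLMM2]. But that input cannot be used as stated.

**Proposition C.** *For every $Y$ as above there is a smooth $M$ bounded by $Y$ with $\tau=1$, for which the $\mathbb Z/p$-action extends coherently for no odd prime $p$.*

These examples refute (Ext). They do not refute (Main), since by Theorem A they are not symplectic fillings of invariant contact structures. **For $p_g\ge2$ we do not have a proof of (Main) independent of (Ext), and the proof in [KLMM2] has the same dependence.** Unconditionally, we prove the following.

**Corollary D.** *Let $M$ be a symplectic filling as above with $b^+(M)>0$. Then either $\tau$ has infinite order, or $\pi_{2j}\mathrm{Diff}_\partial(M)$ contains an element of infinite order for some $1\le j<p_g$. In particular, (Main) holds when $p_g\le1$, with no self-conjugacy assumption.*

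### Inputs

We use the standard compactness, transversality and orientation theory of the Seiberg–Witten equations on closed manifolds, with parameters [Mo, LL]. We also use symplectic cutting [L], symplectic resolution of isolated quotient singularities [CFM], and three theorems.

- **Taubes [T].** On a closed symplectic 4-manifold with $b^+\ge2$, the canonical spin$^c$ structure has expected dimension $0$ and invariant $\pm1$.
- **McDuff [McD].** A closed connected symplectic 4-manifold containing an embedded symplectic sphere of square $0$ has $b^+=1$.
- **Eliashberg [E].** A weak filling whose symplectic form is exact near the boundary can be deformed to a strong filling.

## 2. The cap

Since $H^2(Y;\mathbb R)=0$, we may assume the filling is strong. Let $V$ generate the action of $S^1=\mathbb R/2\pi\mathbb Z$, and let $\lambda$ be any invariant contact form for $\xi$. After enlarging $M$ by a collar and scaling $\omega$, we have $\omega=d(e^s\lambda)$ near $\partial M=\{s=0\}$.

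We first dispose of contact structures that are not transverse to the orbits. The argument is a form of spine removal, as in [LVW].

**Lemma 1.** *If $H=\lambda(V)$ vanishes somewhere, then $b^+(M)=0$.*

*Proof.* Where $H=0$ we have $V\in\xi$, so $dH=-\iota_Vd\lambda$ is nonzero on $\xi$. Thus $H^{-1}(0)$ is a union of invariant tori. They contain no exceptional orbit, because invariant functions are critical along those orbits.

On each torus choose angles $(\phi,\theta)$ with $V=\partial_\theta$. Extend them along an invariant vector field in $\xi$ transverse to the torus. Then $\lambda=f\,d\phi+H\,d\theta$ nearby, with $f\ne0$. Reversing $\phi$ if necessary and rescaling $\lambda$, we may assume
$$\lambda=d\phi+H\,d\theta\quad\text{on }\{|H|\le\epsilon\}.$$

Attach $[0,\infty)\times Y$ to $M$, and put $r=e^s$ and $m=e^sH$. The function $m$ is a moment map for $V$. Where $|H|\le\epsilon$, the symplectic form is $dr\wedge d\phi+dm\wedge d\theta$.

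Choose $m_0>\max|H|$ and $r_0>m_0/\epsilon$. Cut along $m=\pm m_0$ using $V$, and along $r=r_0$ using $\partial_\phi$. The compact region $M\cup\{|m|\le m_0,\ r\le r_0\}$ becomes a closed symplectic orbifold. Resolve its isolated singularities, which come from exceptional orbits.

For fixed $\phi$ and fixed $r\in(m_0/\epsilon,r_0)$, an annulus $|m|\le m_0$ has become a symplectic sphere of square $0$, disjoint from $M$. So the closed manifold has $b^+=1$. In signature $(1,k)$, a nonzero null class is orthogonal to no class of positive square. Hence $b^+(M)=0$. ∎

From now on $b^+(M)>0$. Reversing the action if necessary, which only changes the sign of $t$, we may take $\lambda(V)=1$. Then $d\lambda$ is an area form on $\Sigma$.

Choose a compatible complex structure on $\Sigma$, lift it to $\xi$, and set $J\partial_s=V$. This identifies $\mathbb R\times Y$ with the complement of the zero section $\Sigma$ in the holomorphic orbifold line bundle $N$. The fibre norm is $e^{-s}$, so $\Sigma$ lies at $s=+\infty$.

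Take $f(s)$ with $f,f'>0$, equal to $e^s$ for $s\le1$ and to a constant minus $e^{-2s}$ for large $s$. Then $d(f\lambda)$ extends to an orbifold Kähler form on $N$.

Let $Z\to N$ be the minimal resolution of the cyclic quotient singularities. The circle acts holomorphically on $Z$. Modify the Kähler form near the exceptional curves in the usual way: flatten a local potential, then add a small closed $(1,1)$-form that is supported near those curves and positive along them. After averaging, we get an invariant Kähler form $\omega$ on $Z$ equal to $d(e^s\lambda)$ for $s\le1$.

Fix a nonsingular point $x\in\Sigma$. Choose holomorphic coordinates $(z,w)$ centred at $x$, with $z$ linear on the fibres and $w$ a coordinate on $\Sigma$. The circle fixes $w$ and acts on $z$ with weight $\pm1$.

**Lemma 2.** *Let $L$ be a topologically trivial holomorphic line bundle on $Z$, with any smooth connection $\nabla$.*

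*(a) A nonzero holomorphic section of $L$ does not vanish at $x$.*

*(b) If a nonzero holomorphic section of $K_Z\otimes L$ equals $f\,dz\wedge dw$ near $x$, then $\nabla_w^j\nabla_z^{n-1}f(x)\neq0$ for some $n\ge1$ and $0\le j<h_n$.*

*Proof.* Quotient singularities are rational, so $L$ is holomorphically trivial near the exceptional curves. It therefore descends to an ordinary line bundle on $N$. On the underlying curve $\mathbb P^1$ of $\Sigma$ it has degree $0$, so it is trivial there. By Hartogs' theorem in the orbifold charts, the given sections become orbifold sections on $N$. Consider their leading Taylor coefficients along $\Sigma$.

In (a), the coefficient is a nonzero section of $N^{-k}$ for some $k\geq0$. Since $\deg N>0$, we have $k=0$, and the coefficient is a nonzero constant.

In (b), let $f$ vanish to order $n-1$ along $\Sigma$. The coefficient is a nonzero section of $K_\Sigma\otimes N^{-n}$. The sheaf of sections of this bundle is $\mathcal O_{\mathbb P^1}(h_n-1)$, so the coefficient vanishes at $x$ to some order $j<h_n$. In a holomorphic frame,
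$$f=z^{n-1}\big(f_0w^j+O(w^{j+1})+O(z)\big),\qquad f_0\ne0.$$
The stated derivative equals $(n-1)!\,j!\,f_0$, whatever the connection. ∎

## 3. Monopoles on a long neck

### The equations

Put $Z_T=\{s\ge-T\}\subset Z$ and $X_T=M\cup_YZ_T$. Each $X_T$ is diffeomorphic to the closed symplectic manifold $X_0$. Let $\mathfrak s$ be its canonical spin$^c$ structure.

Gluing $P\times_{S^1}Z_T$ to $E$ gives an $X_T$-bundle over $B$. Since $H^1(Y;\mathbb Z)=0$, Mayer–Vietoris shows that its monodromy fixes $\mathfrak s$ and acts trivially on real cohomology.

Choose an invariant function $\rho>0$ on $Z$ equal to $e^s$ for $s\le1$. Give $Z$ the Hermitian metric with fundamental form $\Omega=\omega/\rho$. This metric is cylindrical for $s\le1$.

Let $A_0$ be the spin$^c$ connection on $Z$ given by the Chern connection of $K_Z^{-1}$, and put $\kappa=\frac i2F_{\det A_0}$. Operators with the same symbol differ by a bundle map, so
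$$\sqrt2(\bar\partial+\bar\partial^*)=D_{A_0}+\Theta,$$
where $\Theta$ is Clifford multiplication by a complex 1-form.

The metric, $\kappa$ and $\Theta$ are circle invariant, and translation invariant on the end. Extend them fibrewise over $E$, independently of $T$, with $\kappa$ closed on each fibre and representing $\pi c_1(\mathfrak s)$. To extend $\kappa$, extend $A_0$ locally over $B$ and patch the resulting forms by a partition of unity on $B$.

For a spin$^c$ connection $A$ on a fibre, the real form $F=\frac i2F_{\det A}-\kappa$ is then exact. Given a closed real 2-form $\mu$, consider the equations
$$(D_A+\Theta)\Phi=0,\qquad F^+=q(\Phi)+\mu^+,\tag{2}$$
where $q$ is the usual quadratic term.

On $Z_T$, write $A=A_0\otimes a$, where $a$ is a unitary connection on a topologically trivial line bundle $L$. Write $\Phi=(\alpha,\beta)\in\Omega^0(L)\oplus\Omega^{0,2}(L)$. Then $F=iF_a$. If $\mu$ has type $(1,1)$, the pointwise algebra of [Mo, Chapter 7] turns (2) into
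$$\bar\partial_a\alpha+\bar\partial_a^*\beta=0,\qquad F_a^{0,2}=k_1\bar\alpha\beta,\qquad (F-\mu)\wedge\Omega=k_2(|\beta|^2-|\alpha|^2)\,\mathrm{vol},\tag{3}$$
with universal constants $k_1,k_2>0$.

Near $x$, write $\bar\beta=f\,dz\wedge dw$ with $f$ a section of $L^{-1}$. Using the connection $a$, define
$$\beta_{n,j}=\nabla_w^j\nabla_z^{n-1}f(x)\in L_x^{-1}\qquad(n\ge1,\ 0\le j<h_n).$$

### The perturbations

Let $\gamma=\chi(s)e^s\lambda$, where $\chi=1$ for $s\le\frac12$ and $\chi=0$ for $s\ge1$. The form $\nu=\omega-d\gamma$ is closed, invariant, of type $(1,1)$, and supported in the interior of $Z_0$. By Stokes' theorem,
$$\int_Z\nu^2=\int_Z\nu\wedge\omega=\int_Z\omega^2>0.\tag{4}$$

Since $b^+(M)>0$, there is a class of positive square in $H^2_c(\operatorname{int}M;\mathbb R)\cong H^2(M;\mathbb R)$. It is monodromy invariant, so a partition of unity on $B$ gives fibrewise closed representatives $\eta$ supported in $\operatorname{int}M$. Set
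$$\mu_\vartheta=\cos\vartheta\;\nu+\sin\vartheta\;\eta,\qquad0\le\vartheta\le\pi.$$
This path joins $\nu$ to $-\nu$. The classes $[\nu]$ and $[\eta]$ span a positive definite plane, so $b^+(X_T)\ge2$ and $[\mu_\vartheta]^2>0$.

**There are no reducible solutions along this path.** Indeed, if $\Phi=0$, then $\mu_\vartheta-F$ is a closed anti-self-dual form representing $[\mu_\vartheta]$. That would force $[\mu_\vartheta]^2\le0$.

**Proposition 3.** *For large $T$, the following hold on every fibre.*

*(a) Every solution with $\mu=\nu$ has $\alpha(x)\ne0$.*

*(b) Every solution with $\mu=-\nu$ has some $\beta_{n,j}\ne0$.*

*Proof.* All constants below are independent of $T$ and of the fibre.

**Step 1: the spinor is bounded.** We have $|D_A^*(\Theta\Phi)|\le C(|\Phi|+|\nabla_A\Phi|)$. The Weitzenböck formula therefore gives
$$\tfrac12d^*d|\Phi|^2+|\nabla_A\Phi|^2+k|\Phi|^4\le C\big(|\Phi|^2+|\Phi||\nabla_A\Phi|\big)$$
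with $k>0$. Absorb the gradient term and evaluate at a maximum of $|\Phi|$. This gives $|\Phi|\le C$, and hence $|F^+|\le C$.

**Step 2: the curvature is locally bounded.** Every 1-form $\psi$ on $Y$ satisfies
$$\Big|\int_Y\psi\wedge d\psi\Big|\le C_Y\|d\psi\|_{L^2}^2,$$
because we may replace $\psi$ by its coexact part. Choose $0<\epsilon\le1$ with $\epsilon C_Y\le\frac12$. Let $\zeta$ equal $1$ on $Z_0$, $e^{\epsilon s}$ on the neck, and $e^{-\epsilon T}$ on $M$.

Writing $F=d\psi$ and integrating by parts gives
$$\Big|\int\zeta F\wedge F\Big|=\Big|\int_{-T}^0\zeta'(s)\Big(\int_{\{s\}\times Y}\psi\wedge d\psi\Big)ds\Big|\le\frac12\int\zeta|F|^2.$$
Since $|F|^2\mathrm{vol}=2|F^+|^2\mathrm{vol}-F\wedge F$, it follows that
$$\int\zeta|F|^2\le4\int\zeta|F^+|^2\le C.$$

Now suppose (a) or (b) fails for a sequence $T\to\infty$. On each compact subset of $Z$, the offending solutions have $\Phi$ bounded in $L^\infty$ and $F$ bounded in $L^2$. By Coulomb gauge fixing and elliptic bootstrapping, a subsequence converges modulo gauge in $C^\infty_{\rm loc}$.

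The limit solves (3) on $Z$, with $L$ topologically trivial. It satisfies
$$\sup|\Phi|<\infty,\qquad\int_{s\le0}e^{\epsilon s}|F|^2<\infty,\tag{5}$$
and it still violates (a) or (b).

**Step 3: the limit is holomorphic.** This is Witten's argument [W], used for Hermitian metrics in [Bi, MOY]. Apply $\bar\partial_a$ to the first equation of (3):
$$k_1|\alpha|^2\beta+\bar\partial_a\bar\partial_a^*\beta=0.$$
Let $\chi_R$ equal $1$ on $Z_R$, vanish outside $Z_{2R}$, and satisfy $|d\chi_R|\le2/R$. Pair the last equation with $\chi_R^2\beta$, integrate by parts, and apply Cauchy–Schwarz. This gives
$$\int\chi_R^2\big(k_1|\alpha|^2|\beta|^2+|\bar\partial_a^*\beta|^2\big)\le C\int|d\chi_R|^2|\beta|^2=O(1/R).$$
Hence $\bar\alpha\beta=0$ and $\bar\partial_a^*\beta=0$. By (3), also $F_a^{0,2}=0$ and $\bar\partial_a\alpha=0$. So $a$ makes $L$ holomorphic, with $\alpha\in H^0(Z,L)$ and $\bar\beta\in H^0(Z,K_Z\otimes L^{-1})$.

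**Step 4: the limit is nonzero.** We have $\int F\wedge\nu=0$, because $F$ is exact and $\nu$ is closed with compact support.

Also $\int F\wedge d(\chi_R\gamma)=0$. On the end, $|\gamma|+|d\gamma|\le Ce^s$, and $e^s|F|$ is integrable by (5). Letting $R\to\infty$ gives $\int F\wedge d\gamma=0$. Thus $\int_ZF\wedge\omega=0$.

Multiply the last equation of (3) by $\rho$ and integrate:
$$k_2\int_Z\rho\,(|\alpha|^2-|\beta|^2)\,\mathrm{vol}=\int_Z\mu\wedge\omega.$$
By (4), $\alpha\not\equiv0$ when $\mu=\nu$, and $\beta\not\equiv0$ when $\mu=-\nu$. Lemma 2, applied to $L$ or $L^{-1}$, now shows that the limit satisfies (a) or (b) respectively. This is a contradiction. ∎

## 4. Proof of Theorem A

Fix a large $T$, and consider (2) with $\mu=\mu_\vartheta$ over $B\times[0,\pi]$. Add a small generic self-dual perturbation. By compactness, there are still no reducibles, and Proposition 3 still holds at the two ends.

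Let $\mathcal M$ be the space of isomorphism classes of solutions on the fibres, in spin$^c$ structures isomorphic to $\mathfrak s$. Locally over $B$ this is the usual parametrized moduli space. Irreducible solutions have no automorphisms, so these local spaces glue canonically. For the same reason, the lines $L_x$ form a line bundle $\mathcal L\to\mathcal M$. In particular, we need no spin$^c$ structure on the whole family and no assumption on $b_1(M)$.

The zeroth-order term $\Theta$ does not affect transversality or orientations, and Step 1 supplies the bound needed for compactness. The monodromy preserves the homology orientation. Hence $\mathcal M$ is a compact oriented cobordism between the moduli spaces $\mathcal M_+$ at $\vartheta=0$ and $\mathcal M_-$ at $\vartheta=\pi$. Both have dimension $\dim B$.

The degree of the projection $\mathrm{pr}:\mathcal M_\pm\to B$ counts solutions on a generic fibre. Scaling $\Theta$ to zero preserves compactness and creates no reducibles. So this count is the Seiberg–Witten invariant of $(X_0,\mathfrak s)$, which is $\pm1$ by Taubes' theorem.

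Put $U=c_1(\mathcal L)$. By Proposition 3(a), the section $\alpha(x)$ trivializes $\mathcal L$ on $\mathcal M_+$. The cobordism therefore gives
$$\mathrm{pr}_*\big(U^k\cap[\mathcal M_-]\big)=\begin{cases}\pm[B],&k=0,\\0,&k>0.\end{cases}\tag{6}$$

Let $\mathcal N=P\times_{S^1}N_x$, and write $t'=c_1(\mathcal N)=\pm t$. The quantity $\beta_{n,j}$ involves one factor $dz$ and $n-1$ derivatives in $z$, while $w$ is invariant. It is therefore a section of $\mathcal L^{-1}\otimes\mathcal N^{-n}$.

By Proposition 3(b), these sections have no common zero on $\mathcal M_-$. So the Euler class of the direct sum of their line bundles vanishes:
$$\prod_{n\ge1}(U+nt')^{h_n}=0\quad\text{in }H^*(\mathcal M_-;\mathbb Z).$$
Cap with $[\mathcal M_-]$ and push forward to $B$. By (6), only the term without $U$ survives, so $c\,t^{p_g}\cap[B]=0$. Poincaré duality completes the proof. ∎

If $p_g=0$, the conclusion reads $1=0$, which says that no filling with $b^+>0$ exists. We assume $p_g\ge1$ in the next section.

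## 5. The corollaries

*Proof of Corollary B.* Suppose a coherent extension exists. A generator of $\mathbb Z/p$ acts trivially on $H^2(M;\mathbb Z)$, so it acts on spin$^c$ structures by a translation $\delta$. It preserves first Chern classes, so $2\delta=0$. Also $p\delta=0$, and hence $\delta=0$.

Theorem A therefore applies to the restriction of the bundle to the lens space $S^{2p_g+1}/(\mathbb Z/p)$. There $t^{p_g}$ has order $p$, so $p$ divides $c$, a contradiction.

Finally, if $\tau^m=1$ with $m\neq0$, then (Ext) would give a coherent extension for any odd prime not dividing $mc$. Thus (Ext) implies (Main). ∎

*Proof of Corollary D.* Suppose $\tau^m=1$ with $m\ne0$. By (1), some loop in $\mathcal D$ has degree $m$ in $S^1$. Clutching gives a rotating family over $\mathbb{CP}^1$ with $t\ne0$.

Suppose also that $\pi_{2j}\mathrm{Diff}_\partial(M)$ is a torsion group for all $1\le j<p_g$. For such $j$, take a rotating family over $\mathbb{CP}^j$ with $t\neq0$. The obstruction to extending it over $\mathbb{CP}^{j+1}$ is its pullback along the Hopf map. This lies in
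$$\pi_{2j+1}B\mathcal D\cong\pi_{2j}\mathrm{Diff}_\partial(M),$$
so it has some finite order $k$.

The self-map $[z_i]\mapsto[z_i^k]$ of $\mathbb{CP}^j$ multiplies $t$ by $k$ and the Hopf class by $k^{j+1}$. After pulling back along this map, the family extends and still has $t\ne0$.

By induction we obtain a rotating family over $\mathbb{CP}^{p_g}$ with $t\ne0$. The base is simply connected, so this contradicts Theorem A. ∎

## 6. A counterexample to (Ext)

*Proof of Proposition C.* The manifold $Y$ bounds a star-shaped plumbing of spheres over which the circle action extends, fixing the central sphere pointwise [O]. Blow up a generic point of that sphere and call the result $W$. It is simply connected. It has fixed points with weights $(1,0)$, and a fixed point with weights $(1,-1)$.

Let $M=W\#T^4$, with the sum taken at the latter point. On the connecting 3-sphere, the circle action is a loop in $SU(2)$, hence null-homotopic. The loop of rotations of the punctured $W$ can therefore be tapered to the identity across the neck. This gives a loop in $\mathcal D$ of degree one, so $\tau=1$.

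Suppose there is a coherent extension for $G=\mathbb Z/p$, with $p$ an odd prime. Glue in the Borel construction of $-W$. We obtain a bundle $\mathcal X\to BG$ with closed fibre
$$X=(W\cup_Y-W)\#T^4.$$
Use $\mathbb F_p$ coefficients, and let $t\in H^2(BG)$ be the Chern class of the standard line bundle.

A fixed point of weights $(1,0)$ in $-W$ gives a section $\sigma$. Let $u\in H^4(\mathcal X)$ be the image of the Thom class of its normal bundle. Then
$$u^2=0,\qquad\mathcal P^1u=t^{p-1}u,$$
where $\mathcal P^1$ is the first Steenrod power.

The monodromy on $H^1(X)$ is trivial and there is a section. So the standard basis of $H^1(X)=H^1(T^4)$ lifts to classes $e_1,\dots,e_4\in H^1(\mathcal X)$ with $\sigma^*e_i=0$. Put $e=e_1e_2e_3e_4$, ordered so that $e$ and $u$ agree on a fibre. Then
$$ue_i=0,\qquad ee_i=0,\qquad(u-e)^2=0,\qquad\mathcal P^1e=0.$$
The last identity holds because $\mathcal P^1$ kills classes of degree one.

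We claim that $u-e=tv$ for some $v\in H^2(\mathcal X)$. The circle bundle over $BG$ with Euler class $t$ is homotopy equivalent to $S^1$. Its pullback to $\mathcal X$ is therefore homotopy equivalent to a mapping torus of $X$, which is a closed oriented 5-manifold.

The first cohomology of this mapping torus is spanned by the $e_i$ and the class of the base circle. The product of $u-e$ with each of these is zero. By Poincaré duality, $u-e$ vanishes on the mapping torus. The Gysin sequence now proves the claim.

Apply $t^{p-1}\mathcal P^1$ to $u-e=tv$:
$$t^{2p-2}u=t^{p-1}(t^pv+tv^p)=t^{2p-2}(u-e)+(u-e)^p=t^{2p-2}(u-e).$$
Thus $t^{2p-2}e=0$. Integration over the fibre gives $t^{2p-2}=0$ in $H^*(BG;\mathbb F_p)$, which is false. ∎

**Why these are not fillings.** If $M=W\#T^4$ filled an invariant contact structure, the construction in the proof of Theorem A would give a closed symplectic manifold $X_0=(W\cup Z_0)\#T^4$. Both summands have $b^+>0$. The Seiberg–Witten invariants of such a sum vanish [W], contradicting Taubes' theorem.

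**Where the argument for (Ext) breaks.** In the arXiv version of [KPT], the proof of Lemma 3.3 chooses an isotopy $H_s$ from the twist to the identity that commutes with a lift of the generator. This constructs the bundle over the 3-skeleton of $BG$. The higher cells are said to be treated in the same way. But over 4-cells the two-parameter family $H_sH_{s'}$ appears, and $H_s$ need not commute with $H_{s'}$. The resulting obstructions lie in the higher homotopy groups of $\mathrm{Diff}_\partial(M)$, as in Corollary D.
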